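\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\widetilde{\eta}}
\newcommand{\he}{\widehat{\eta}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hPi}{\widehat{\Pi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\begin{center}
{\scshape\Large Optimal and smoothness-adaptive localisation of\\ change points in piecewise polynomials}

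\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study change point localisation in a sequence with piecewise polynomial means of any fixed degree and independent sub-Gaussian noise. Yu, Chatterjee and Xu analysed $\ell_0$-penalised least squares under a signal strength condition that grows with the number $K$ of change points. They conjectured that neither this growth nor their refinement step is needed. We prove the conjecture in a stronger form. The penalty $(2+\gamma)\sigma^2\log(n)$ suffices for every degree and every $K$, the constant $2$ is sharp, and the error at each change point carries no factor of $K$ or $\log(n)$.

We then give a second step that improves the exponent of the error at smooth change points, without knowing their smoothness. If a change is dominated by the coefficient of order $l$, and the derivatives of order below $m$ are continuous, then the exponent $1/(2l+1)$ is replaced by $1/\min\{2l+1,\,4(l-m)+2\}$. We prove matching minimax lower bounds for all pairs $(l,m)$, and a matching local lower bound at individual signals.
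\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{equation}\label{eq-model}
y_i=\theta_i+\eps_i,\qquad \theta_i=f(i/n),\qquad i=1,\ldots,n,
\end{equation}
where the $\eps_i$ are independent and sub-Gaussian with variance proxy $\sigma^2$. There are unknown integers $1=\eta_0<\eta_1<\cdots<\eta_{K+1}=n+1$ such that $f$ is a polynomial of degree at most $r$ on each $[\eta_k/n,\eta_{k+1}/n)$. The task is to estimate $K$ and the change points $\eta_1,\ldots,\eta_K$. The degree $r$ is fixed, and everything else may depend on $n$.

The piecewise constant case is well understood. \citet{wang} showed that $\ell_0$-penalised least squares is optimal up to logarithmic factors, and \citet{verzelen} and \citet{cho} obtained the optimal localisation rates with multiscale methods. Penalised least squares for continuous piecewise linear signals is analysed by \citet{fearnhead}, \citet{zheng} and \citet{do}.

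General degrees were treated by \citet{yu}. Write $\kappa_{k,l}$ for the change in the coefficient of order $l$ at $\eta_k$, and $\rho$ for the smallest signal strength; both are defined in Section~\ref{sec-size}. Their main theorem takes a penalty $\lambda\asymp K\sigma^2\log(n)$ and assumes $\rho\gtrsim\lambda$. It bounds the errors of the $\ell_0$-penalised estimators, and of refined estimators computed from them, by constant multiples of
\begin{equation}\label{eq-old}
\left\{\frac{Kn^{2l}\sigma^2\log(n)}{\kappa_{k,l}^2}\right\}^{1/(2l+1)}
\quad\mbox{and}\quad
\left\{\frac{n^{2l}\sigma^2\log(n)}{\kappa_{k,l}^2}\right\}^{1/(2l+1)}
\end{equation}
respectively, for a suitable order $l$. In their Section~3.1 they conjecture that the unrefined estimator is already nearly optimal, in both the signal strength condition and the error. \citet{gavioli} later used local tests to construct confidence intervals whose widths match the second rate up to logarithmic factors.

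The exponent in \eqref{eq-old} cannot be improved uniformly over all signals. It can be improved when $f$ is known to be continuous, a setting that goes back at least to \citet{feder}. For one change point between two straight lines, \citet{chen} constructed an estimator with error of order $n^{1/2}$ at a kink and of order $1$ at a jump. \citet{yu} proved a lower bound of order $n^{1/2}$ for maximally smooth changes of any degree. They suggested extending Chen's method when the smoothness is known, but did not pursue this because of the additional tuning parameters at every change point.

We settle the conjecture, and we determine and adaptively attain the optimal rate for every degree and smoothness. The estimators are defined in Section~\ref{sec-setup}. Section~\ref{sec-main} contains the results, Section~\ref{sec-disc} compares them with earlier work, and the Appendices contain the proofs.

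\subsection{The problem setup and the estimators}\label{sec-setup}

Intervals are sets of integers unless stated otherwise, and a \emph{polynomial} has degree at most $r$ in the index $i$. For an interval $I$, write $\langle u,v\rangle_I=\sum_{i\in I}u_iv_i$ and $\|v\|_I^2=\langle v,v\rangle_I$. Let $P_Iv$ be the orthogonal projection of $(v_i)_{i\in I}$ onto the polynomials, and let $H(v,I)=\|v\|_I^2-\|P_Iv\|^2$. We write $a\vee b=\max\{a,b\}$. Positive constants $C$ and $c$ may change from line to line. They depend only on $r$, unless a further dependence is indicated.

The first step is that of \citet{yu}. For $\lambda>0$, let
\begin{equation}\label{eq-l0}
\hPi\in\argmin_{\Pi}\Big\{\sum_{I\in\Pi}H(y,I)+\lambda|\Pi|\Big\},
\end{equation}
where $\Pi$ ranges over the partitions of $\{1,\ldots,n\}$ into intervals. Write the intervals of $\hPi$ as $[\te_k,\te_{k+1})$, with $1=\te_0<\cdots<\te_{\hK+1}=n+1$. We call $\te_1,\ldots,\te_{\hK}$ the \textbf{initial estimators}.

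The second step applies an $\ell_0$ penalty again, now to the number of coefficients that may change. For an integer $t$ and $0\le m\le r$, let
\[
\mathcal V(t,m)=\mathrm{span}\big(\{i^l:0\le l\le r\}\cup\{(i-t)^l\one\{i\ge t\}:m\le l\le r\}\big).
\]
These are the piecewise polynomials with a break at $t$ whose derivatives of order below $m$ are continuous. For $k=1,\ldots,\hK$, let
\[
w_k=\big\lfloor\min\{\te_k-\te_{k-1},\,\te_{k+1}-\te_k\}/4\big\rfloor
\quad\mbox{and}\quad U_k=[\te_k-2w_k,\te_k+2w_k).
\]
If $w_k<4(r+1)$, set $\he_k=\te_k$. Otherwise, for a penalty $\zeta>0$, let
\begin{equation}\label{eq-second}
(\he_k,\widehat m_k)\in\argmin_{|t-\te_k|\le w_k,\ 0\le m\le r}
\Big\{\min_{v\in\mathcal V(t,m)}\|y-v\|_{U_k}^2+\zeta(r+1-m)\Big\}.
\end{equation}
We call $\he_1,\ldots,\he_{\hK}$ the \textbf{final estimators}.

\begin{remark}[Computation]
Given cumulative sums, each least squares fit above takes $O(1)$ arithmetic operations. Dynamic programming therefore solves \eqref{eq-l0} in $O(n^2)$ operations. The windows $U_k$ are disjoint, so the second step takes $O(n)$.
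\end{remark}

\subsection{Main contributions}

Firstly, Theorem~\ref{thm-init} proves the conjecture of \citet{yu}. The factor $K$ disappears from the penalty and the signal strength condition, and the whole factor $K\log(n)$ disappears from the error of each initial estimator. The penalty may be as small as $(2+\gamma)\sigma^2\log(n)$ for any $\gamma>0$, whatever the degree. Lemma~\ref{lem-pen} shows that $2$ is the best constant.

Secondly, Theorem~\ref{thm-final} and Corollary~\ref{cor} show that the final estimators adapt to the unknown smoothness of each change point, with one extra tuning parameter in total. The gain over \eqref{eq-old} can be a power of $n$. For the knots of a fixed cubic spline, $n^{6/7}\log^{1/7}(n)$ becomes $n^{1/2}$.

Lastly, Lemma~\ref{lem-minimax} gives the matching minimax lower bound for every degree and smoothness, including the dependence on $K$ and on the confidence level. Lemma~\ref{lem-local} gives a matching lower bound at individual signals.

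\section{Main Results}\label{sec-main}

\subsection{The size and the smoothness of a change}\label{sec-size}

Let $S_k=[\eta_k,\eta_{k+1})$, and let $p_k$ be the polynomial piece with $\theta_i=p_k(i)$ on $S_k$.

\begin{definition}
For $k=1,\ldots,K$, write $d_k(i)=p_k(i)-p_{k-1}(i)=\sum_{l=0}^r\beta_{k,l}(i-\eta_k)^l$. As in \citet{yu}, let
\[
\Delta_k=\min\{|S_{k-1}|,|S_k|\},\quad \kappa_{k,l}=n^l|\beta_{k,l}|,\quad
\rho_{k,l}=\beta_{k,l}^2\Delta_k^{2l+1},\quad \rho_k=\max_l\rho_{k,l},\quad \rho=\min_k\rho_k,
\]
with $\rho=\infty$ if $K=0$. Let $l_k$ be any order with $\rho_{k,l_k}=\rho_k$. The \emph{smoothness} of the change is $m_k=\min\{l:\beta_{k,l}\ne0\}$. Thus $m_k=0$ at a jump and $m_k=1$ at a kink.
\end{definition}

\begin{assumption}\label{ass}
The data follow \eqref{eq-model}, where the $\eps_i$ are independent and $\E e^{s\eps_i}\le e^{s^2\sigma^2/2}$ for all real $s$. Moreover, $\rho>0$ and $\Delta=\min_{0\le k\le K}|S_k|\ge2r+1$.
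\end{assumption}

\begin{remark}[Identifiability]\label{rem-id}
The condition $\Delta\ge2r+1$ is not stated in \citet{yu}, but $K$ is not identifiable without it. For $r\ge1$, let $\phi(i)=M\prod_{j=1}^r(i-t+j)$ and $\psi(i)=M\prod_{j=0}^{r-1}(i-t-j)$. At every integer $i$,
\[
\{\phi(i)+\psi(i)\}\one\{i\ge t\}=\phi(i)\one\{i\ge t-r\}+\psi(i)\one\{i\ge t+r\}.
\]
The left side has one change point and the right side has two, at distance $2r$. In both descriptions $\rho\ge M^2$, and $M$ is arbitrary. Similarly, the identity $\phi(i)\one\{i\ge t\}=\phi(i)\one\{i\ge t-r\}$ shows that a location may be determined only to within $r$. This explains the term $r$ in the bounds below.
\end{remark}

The next quantities measure how much the signal must be altered in order to move $\eta_k$ to $t$.

\begin{definition}
For an integer $t$ and $x\ge0$, let
\[
D_k(t)=\|d_k\|^2_{[\min\{t,\eta_k\},\,\max\{t,\eta_k\})},\qquad
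\Lambda_k(t)=D_k(t)+\sum_{0\le j<m_k}\{d_k^{(j)}(t)\}^2\Delta_k^{2j+1},
\]
and
\[
\omega_k(x)=\max\big\{|t-\eta_k|:\ |t-\eta_k|\le\Delta_k/2,\ \Lambda_k(t)\le x\big\}.
\]
\end{definition}

Here $D_k(t)$ is the cost of switching from $p_{k-1}$ to $p_k$ at $t$ instead of $\eta_k$. The other terms of $\Lambda_k(t)$ are the cost of adjusting a whole segment so that the new join is as smooth as the old one.

\subsection{Localisation errors of the initial estimators}

We call a random variable $\xi\ge0$ \emph{sub-exponential} if $\E e^{c\xi}\le2$ for some $c>0$ depending only on $r$.

\begin{theorem}\label{thm-init}
Let Assumption~\ref{ass} hold and let $\gamma>0$. Assume that
\begin{equation}\label{eq-snr}
\lambda\ge(2+\gamma)\sigma^2\log(n)\quad\mbox{and}\quad\rho\ge C\lambda,
\end{equation}
for a large enough $C$. There are sub-exponential variables $\xi_1,\ldots,\xi_K$ and an event of probability at least $1-C_\gamma e^{-c_\gamma\lambda/\sigma^2}$ on which every solution of \eqref{eq-l0} satisfies
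\begin{equation}\label{eq-pilot}
\hK=K\quad\mbox{and}\quad|\te_k-\eta_k|\le h_k:=r\vee\lfloor\Delta_k/20\rfloor,\qquad k=1,\ldots,K,
\end{equation}
and, for all $k$,
\begin{equation}\label{eq-init}
D_k(\te_k)\le\sigma^2\xi_k\quad\mbox{and}\quad
|\te_k-\eta_k|\le r\vee C\min_{l:\,\kappa_{k,l}>0}\left(\frac{n^{2l}\sigma^2\xi_k}{\kappa_{k,l}^2}\right)^{1/(2l+1)}.
\end{equation}
\end{theorem}

\noindent\textbf{The localisation rates.} The factor $K\log(n)$ in \eqref{eq-old} is replaced by $\xi_k=O_{\PP}(1)$, and the bounds do not deteriorate as $\lambda$ grows within \eqref{eq-snr}. For a simultaneous statement, take $\alpha\le1/4$. A union bound gives $\max_k\xi_k\le C\log(K/\alpha)$ with probability at least $1-\alpha$.

\medskip
\noindent\textbf{The choice of $\lambda$.} The smallest penalty allowed by \eqref{eq-snr} involves neither $K$ nor an unspecified constant. In particular, the theorem covers Schwarz's penalty $(r+2)\sigma^2\log(n)$ for every $r\ge1$.

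\subsection{Localisation errors of the final estimators}

For $0\le m\le l$, let
\[
\nu(l,m)=\min\{2l+1,\ 4(l-m)+2\}=
\begin{cases}2l+1,& l\ge2m,\\ 4(l-m)+2,& l<2m.\end{cases}
\]
When $\rho_{k,l}>0$, let $A_{k,l}=\max_{j\ge l}\rho_{k,j}/\rho_{k,l}$. This equals $1$ if $l=l_k$ or if $l$ is the degree of $d_k$.

\begin{theorem}\label{thm-final}
Under Assumption~\ref{ass}, there are sub-exponential variables $\xi_1',\ldots,\xi_K'$ with the following property. Apply the second step to any initial estimators, with any $\zeta>0$, possibly depending on the data. Whenever \eqref{eq-pilot} holds and $\sigma^2\xi_k'<\zeta$,
\begin{equation}\label{eq-final}
|\he_k-\eta_k|\le r\vee\omega_k(C\zeta).
\end{equation}
If also $\rho_{k,m_k}\ge CA_{k,m_k}^{r+1}\zeta$, then $\zeta$ may be replaced by $\sigma^2\xi_k'$ in \eqref{eq-final}.

For all $x\ge0$ and all $l$ with $\rho_{k,l}>0$, it holds that
\begin{equation}\label{eq-omega}
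\omega_k(x)\le r\vee C\Delta_k\min\Bigg\{\left(\frac{x}{\rho_{k,l}}\right)^{1/(2l+1)},\ \left(\frac{A_{k,l}^l\,x}{\rho_{k,l}}\right)^{1/\nu(l,m_k)}\Bigg\}.
\end{equation}
\end{theorem}

Combining the two theorems with a union bound, and taking $l=l_k$, gives the following.

\begin{corollary}\label{cor}
Under the conditions of Theorem~\ref{thm-init}, let $\alpha\in(0,1/4]$ and $\zeta=C\sigma^2\log\{(\hK\vee1)/\alpha\}$, for a suitable constant $C$. With probability at least $1-\alpha-C_\gamma e^{-c_\gamma\lambda/\sigma^2}$, we have $\hK=K$ and
\[
|\he_k-\eta_k|\le r\vee C\Delta_k\left\{\frac{\sigma^2\log(K/\alpha)}{\rho_k}\right\}^{1/\nu(l_k,m_k)},\qquad k=1,\ldots,K.
\]
\end{corollary}

\noindent\textbf{The two terms in \eqref{eq-omega}.} The first term gives the rate $(n^{2l}x/\kappa_{k,l}^2)^{1/(2l+1)}$. With $\zeta$ as in Corollary~\ref{cor}, the second step therefore retains the simultaneous guarantee of the first, up to a constant. The second term has a better exponent exactly when $m_k>l/2$. The values of $\nu(l,m)$ for low orders are as follows.
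\[
\begin{array}{c|cccccc}
 & m=0&1&2&3&4&5\\\hline
l=0&1\\
1&3&2\\
2&5&5&2\\
3&7&7&6&2\\
4&9&9&9&6&2\\
5&11&11&11&10&6&2
\end{array}
\]

\noindent\textbf{Changes of constant size.} Suppose that $\Delta\asymp n$, and that $\sigma$ and all nonzero $\kappa_{k,l}$ are of order one. Take $\zeta=\lambda=3\sigma^2\log(n)$. Then $\rho_{k,m_k}\asymp n$ and $A_{k,m_k}=O(1)$, so Theorems~\ref{thm-init} and~\ref{thm-final}, with $l=m_k$, give
\[
|\he_k-\eta_k|=\begin{cases}O_{\PP}(1),&m_k=0,\\ O_{\PP}(n^{1/2}),&m_k\ge1.\end{cases}
\]
The corresponding bound in \eqref{eq-old} is $\{n^{2m_k}\log(n)\}^{1/(2m_k+1)}$.

\subsection{Lower bounds}

In this subsection the noise is i.i.d.\ $\mathcal N(0,\sigma^2)$ and $\alpha\in(0,1/4]$.

\begin{lemma}[Minimax lower bound]\label{lem-minimax}
Fix integers $0\le m\le l\le r$, $K\ge1$, $\Delta_*\ge2r+1$ and $n\ge2(K+1)\Delta_*$, and let $\rho_*\ge\sigma^2\log(K/\alpha)$. Let $\mathcal Q$ be the class of signals with $K$ change points and pieces of degree at most $l$, such that for all $k$
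\[
m_k\ge m,\qquad\Delta_*\le\Delta_k\le3\Delta_*,\qquad\rho_{k,l}\ge\rho_*.
\]
For every estimator $(\bar\eta_1,\ldots,\bar\eta_K)$ there is a signal in $\mathcal Q$ under which, with probability greater than $\alpha$,
\[
\max_k|\bar\eta_k-\eta_k|\ge\frac12\left\lfloor c\Delta_*\left\{\frac{\sigma^2\log(K/\alpha)}{\rho_*}\right\}^{1/\nu(l,m)}\right\rfloor.
\]
\end{lemma}

On $\mathcal Q$ we have $A_{k,l}=1$ and $\nu(l,m_k)\le\nu(l,m)$. Under the conditions of Corollary~\ref{cor}, the bounds \eqref{eq-final} and \eqref{eq-omega} therefore match Lemma~\ref{lem-minimax}, up to constants and the term $r$. They do so for all $(l,m)$ with a single estimator.

The next lemma shows that $\omega_k$ is the right measure of difficulty at each individual signal, even for an estimator that is told that the smoothness is at least $m_k$. It uses a two-point benchmark in the spirit of \citet{cailow15}.

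\begin{lemma}[Local lower bound]\label{lem-local}
Let $\theta$ satisfy Assumption~\ref{ass}, with $\Delta_k\ge4r+2$ and $\rho\ge\sigma^2\log(1/\alpha)$. There is a signal $\theta'$ satisfying Assumption~\ref{ass} such that:
\begin{itemize}
\item[(a)] $\theta'$ equals $\theta$ outside $[\eta_{k-1},\eta_{k+1})$ and has the same change points apart from the $k$th;
\item[(b)] its $k$th change point has smoothness at least $m_k$, and all its signal strengths are at least $c\rho$;
\item[(c)] every estimator of the $k$th change point has error at least $\omega_k\{c\sigma^2\log(1/\alpha)\}/2$, with probability greater than $\alpha$, under $\theta$ or under $\theta'$.
\end{itemize}
\end{lemma}

This matches \eqref{eq-final} with $\zeta=C\sigma^2\log(1/\alpha)$, up to constant factors in the noise level and in the error. Finally, the constant $2$ in \eqref{eq-snr} cannot be lowered for any degree, even with a single strong change.

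\begin{lemma}[Minimal penalty]\label{lem-pen}
Let $r\ge0$, $\gamma\in(0,2)$ and $\lambda\le(2-\gamma)\sigma^2\log(n)$. There are signals with $K=1$, $\Delta\asymp n$ and $\rho\asymp\sigma^2n^{\gamma/4}$ for which $\PP(\hK=1)\to0$ as $n\to\infty$.
\end{lemma}

\section{Discussions}\label{sec-disc}

\subsection{Comparisons with Yu et al.\ (2022) and Wang et al.\ (2020)}

For $r=0$, \citet{wang} rely on an exact formula for the cost of fitting one constant across a change point. \citet{yu} observe that for higher degrees this cost is known only between two constants, and that the earlier argument would need those constants to be close.

Our proof works whatever their ratio is. We replace a whole block of estimated change points by the true ones, which bounds the total misfit in the block by the misfit at its two ends and a noise term (Lemma~\ref{lem-exchange}). Iterating over nested blocks shows that the noise in a segment has an exponentially decaying influence on distant change points. The iteration is a discrete version of the hole-filling method of \citet{widman}.

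\subsection{Comparisons with Zheng et al.\ (2022) and Verzelen et al.\ (2023)}

The penalty constant $2$ goes back to \citet{yao}, for boundedly many changes in a Gaussian mean. \citet{zheng} extend it to other models, including continuous piecewise linear signals, with $K$ growing slowly. For changes in mean, their consistency result takes $K=o\{\log(n)\}$. Theorem~\ref{thm-init} places no restriction on $K$.

For piecewise constant signals, the optimal signal strength is of order $\sigma^2\log(n/\Delta)$ \citep{verzelen}. Thus \eqref{eq-snr} is optimal in order unless $\Delta=n^{1-o(1)}$. In that remaining regime, Lemma~\ref{lem-pen} prevents us from lowering $\lambda$. However, Theorem~\ref{thm-final} needs only \eqref{eq-pilot}, and a multiscale first step of the type introduced by \citet{frick} supplies this on the whole range. For adjacent intervals $I$ and $J$, let
\[
Q(v;I,J)=H(v,I\cup J)-H(v,I)-H(v,J).
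\]

\begin{proposition}\label{prop-scan}
Let Assumption~\ref{ass} hold and $\alpha\in(0,1/4]$. For a suitable constant $C_0$, call $[t-h,t+h)\subset[1,n]$ significant if $Q(y;[t-h,t),[t,t+h))>C_0\sigma^2\log\{en/(\alpha h)\}$. Among the partitions in which no interval contains a significant interval, take one of smallest cardinality. If
\[
\rho_k\ge C\sigma^2\log\{en/(\alpha\Delta_k)\},\qquad k=1,\ldots,K,
\]
then its change points satisfy \eqref{eq-pilot} with probability at least $1-\alpha$.
\end{proposition}

\subsection{Comparisons with Chen (2021) and Do et al.\ (2026)}

The idea of imposing continuity when the data allow it is taken from \citet{chen}, who treats $K=r=1$ and obtains the fast rates at fixed parameter values. \citet{do} obtain the rate $\{n\log(n)\}^{1/2}$ for a bounded number of kinks in a signal known to be continuous. Theorem~\ref{thm-final} holds in finite samples, for any degree, any $K$, and unknown smoothness that varies between change points. It does not contradict the slower minimax lower bounds of \citet{chen} and \citet{yu}, whose classes include signals with small jumps. On those signals we keep the slower rate.

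Adaptation costs only a constant here because the classes are nested in $m$ and the confidence level is fixed in advance. The same phenomenon for linear functionals is described by \citet{cailow06}. Exponents of the form $4j+2$ also arise, through moment matching, in finite mixture models \citep{heinrich}. We are not aware of an earlier derivation of $\nu(l,m)$ for change points.

\appendix

\section{Summary}

Appendix~\ref{app-prep} collects facts about polynomials and the noise. Theorem~\ref{thm-init} and Proposition~\ref{prop-scan} are proved in Appendix~\ref{app-init}, Theorem~\ref{thm-final} in Appendix~\ref{app-final}, and the lower bounds in Appendix~\ref{app-lower}.

By scaling, we take $\sigma=1$ throughout. Set $h_0=h_{K+1}=0$. Since $\Delta\ge2r+1$,
\begin{equation}\label{eq-h}
h_k\vee h_{k+1}\le r\vee(|S_k|/20)<|S_k|/2,\qquad k=0,\ldots,K.
\end{equation}
In particular, the windows $[\eta_k-h_k,\eta_k+h_k]$ are disjoint. By Jensen's inequality, a nonnegative combination of sub-exponential variables with total weight at most $C$ is again sub-exponential, whatever their dependence.

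\section{Preparatory Results}\label{app-prep}

Let $F(I)=H(y,I)-\|\eps\|_I^2$, so that $\hPi$ minimises $\sum_{I\in\Pi}\{F(I)+\lambda\}$. Splitting an interval cannot increase a residual sum of squares. Hence, if $I$ is divided into intervals $J_1,J_2,\ldots$, each contained in a true segment, then
\begin{equation}\label{eq-refine}
F(I)\ge\sum_jF(J_j)=-\sum_j\|P_{J_j}\eps\|^2.
\end{equation}
For the same reason, $Q(\cdot\,;I,J)$ is a nonnegative quadratic form, so its square root is a seminorm. Also $Q(v;I,J)\le\|P_Iv\|^2+\|P_Jv\|^2$.

Lemma~\ref{lem-poly}(a) and Lemma~\ref{lem-Q} are essentially in \citet{shen} and \citet{yu}. We include their short proofs.

\begin{lemma}\label{lem-poly}
Let $q(i)=\sum_{l=0}^ra_l(i-t)^l$, where $t$ is an integer.
\begin{itemize}
\item[(a)] If $h\ge r+1$ and $I$ is $[t,t+h)$ or $[t-h,t)$, then $\|q\|_I^2\ge c\sum_la_l^2h^{2l+1}$.
\item[(b)] For every nonempty interval $I$, $\max_Iq^2\le C\|q\|_I^2/|I|$.
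\item[(c)] If $J\subset I$ are intervals and $|J|\ge r+1$, then $\|q\|_I^2\le C(|I|/|J|)^{2r+1}\|q\|_J^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix with entries $h^{-1}\sum_{i\in I}\{(i-t)/h\}^{l+l'}$, $0\le l,l'\le r$, is positive definite for each $h\ge r+1$. As $h\to\infty$, it converges to the Gram matrix of the monomials in $L^2(0,1)$ or $L^2(-1,0)$, which is also positive definite. Its smallest eigenvalue is thus at least $c$, giving (a).

Part (b) is trivial if $|I|\le r$. Otherwise, expand $q$ at the left endpoint of $I$ and combine (a) with $\max_Iq^2\le C\sum_la_l^2|I|^{2l}$. For (c), do the same at the left endpoint of $J$.
\end{proof}

\begin{lemma}\label{lem-Q}
Let $J_k^-=[\eta_k-h_k-1,\eta_k)$ and $J_k^+=[\eta_k,\eta_k+h_k+1)$. Then
\[
Q(y;J_k^-,J_k^+)\ge c\rho_k-\|P_{J_k^-}\eps\|^2-\|P_{J_k^+}\eps\|^2.
\]
\end{lemma}

\begin{proof}
We have $(r+1)\vee(\Delta_k/20)\le h_k+1\le\Delta_k$. Expanding at $\eta_k$ and using Lemma~\ref{lem-poly}(a),
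\[
Q(\theta;J_k^-,J_k^+)=\min_q\big\{\|p_{k-1}-q\|^2_{J_k^-}+\|p_k-q\|^2_{J_k^+}\big\}
\ge c\sum_l\beta_{k,l}^2(h_k+1)^{2l+1}\ge c\rho_k.
\]
The triangle inequality for $Q^{1/2}$ gives $Q(y;\cdot)\ge Q(\theta;\cdot)/2-Q(\eps;\cdot)$, and the claim follows.
\end{proof}

For an interval $B$, let $Z(B)=|B|^{-1}\max_{I\subset B}(\sum_{i\in I}\eps_i)^2$, the maximum being over subintervals. Set $Z(\emptyset)=0$.

\begin{lemma}\label{lem-noise}
Under Assumption~\ref{ass}, the following hold.
\begin{itemize}
\item[(a)] $\PP\{Z(B)>x\}\le2e^{-x/8}$.
\item[(b)] If $I\subset B$ and $q$ is a polynomial, then $\langle q,\eps\rangle_I^2\le C|B|Z(B)\max_Iq^2$. Consequently, $\|P_I\eps\|^2\le C|B|Z(B)/|I|$.
\item[(c)] For $\alpha\in(0,1)$, with probability at least $1-\alpha$, all intervals $I$ satisfy $\|P_I\eps\|^2\le C\log\{en/(\alpha|I|)\}$.
\item[(d)] For a fixed vector $v$, fixed intervals $\emptyset=J_0\subset J_1\subset\cdots$ and $a>0$,
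\[
\PP\Big\{\max_j\big(2|\langle v,\eps\rangle_{J_j}|-a\|v\|_{J_j}^2\big)>x\Big\}\le2e^{-ax/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The sequences $\exp\{\pm a\langle v,\eps\rangle_{J_j}-a^2\|v\|_{J_j}^2/2\}$ are nonnegative supermartingales starting at $1$, so the maximal inequality gives (d). With $v\equiv1$ and $a=u/|B|$, it also shows that some partial sum along $B$ exceeds $u$ in absolute value with probability at most $2e^{-u^2/(2|B|)}$. A sum over $I$ is a difference of two partial sums, which gives (a).

The increments of $q$ form a polynomial of lower degree, so $\sum_{i,i+1\in I}|q(i+1)-q(i)|\le2r\max_I|q|$. Summation by parts gives the first claim of (b). The second follows from Lemma~\ref{lem-poly}(b) on maximising over $\|q\|_I=1$.

For (c), fix $j\ge0$ with $2^j<2n$. Each interval with $2^{j-1}<|I|\le2^j$ lies in one of the at most $2n/2^j$ nonempty intervals $B=[1+i2^j,1+(i+2)2^j)\cap[1,n]$, $i\ge0$. By (a), the bound $Z(B)\le16\log\{4n/(\alpha2^j)\}$ holds for all these $B$ and $j$, except with probability $\sum_j\alpha^22^j/(4n)\le\alpha$. Now apply (b).
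\end{proof}

The next lemma is the reason why the penalty constant does not depend on $K$. It shows that optimising over one split of a given interval costs a factor $\log(n)$, rather than $n$, in a union bound.

\begin{lemma}\label{lem-split}
For $J=[a,b)$, let $X(J)=\max_{a\le t\le b}\{\|P_{[a,t)}\eps\|^2+\|P_{[t,b)}\eps\|^2\}$. For every $s\in(0,1/2)$, it holds that $\E e^{sX(J)}\le C_s\log(en)$.
\end{lemma}

\begin{proof}
Let $g$ be an independent standard Gaussian vector. For any interval $I$ and $s\in(0,1/2)$,
\begin{equation}\label{eq-chi}
\E e^{s\|P_I\eps\|^2}=\E e^{\sqrt{2s}\langle P_Ig,\eps\rangle_I}\le\E e^{s\|P_Ig\|^2}\le(1-2s)^{-(r+1)/2}.
\end{equation}
Fix $\delta\in(0,1)$. Cover $\{a,\ldots,b\}$ by at most $C_\delta\log(en)$ ranges $\{t_1,\ldots,t_2\}$ with $t_2-t_1\le\delta^2\min\{t_1-a,b-t_2\}$. This is done with singletons near the endpoints and geometrically growing ranges towards the middle.

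Let $t$ belong to such a range, and let $v$ be a unit vector that is polynomial on each of $[a,t)$ and $[t,b)$. Lemmas~\ref{lem-poly}(b) and~\ref{lem-noise}(b) give $|\langle v,\eps\rangle_{[t_1,t_2)}|\le C\delta Z^{1/2}$, where $Z=Z([t_1,t_2))$. Hence
\[
|\langle v,\eps\rangle_J|\le Y^{1/2}+C\delta Z^{1/2},\qquad Y=\|P_{[a,t_1)}\eps\|^2+\|P_{[t_2,b)}\eps\|^2.
\]
Maximising over $v$ and squaring, the maximum defining $X(J)$, restricted to this range, is at most $(1+\delta)Y+C\delta Z$. The two terms of $Y$ and the variable $Z$ are independent. For $\delta$ small enough in terms of $s$ and $r$, \eqref{eq-chi} and Lemma~\ref{lem-noise}(a) give $\E e^{s\{(1+\delta)Y+C\delta Z\}}\le C_s$. Summing over the ranges completes the proof.
\end{proof}

\begin{lemma}\label{lem-W}
There are a constant $c_0\in(0,1/3]$ and sub-exponential variables $W_0,\ldots,W_K$ such that, for every $I=[s,e)$ with $|s-\eta_k|\le h_k$ and $|e-\eta_{k+1}|\le h_{k+1}$,
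\[
c_0\|\theta-p_k\|_I^2-W_k\le F(I)\le2\|\theta-p_k\|_I^2+W_k.
\]
The $W_k$ with even indices are independent, and so are those with odd indices.
\end{lemma}

\begin{proof}
Let $B_k=[\eta_k-h_k,\eta_{k+1}+h_{k+1})$. By \eqref{eq-h}, $|B_k|\le2|S_k|$ and $|I|\ge|S_k|/(2r+2)$. Therefore $\|P_I\eps\|^2\le CZ(B_k)$.

Let $g=\theta-p_k$, which vanishes on $S_k$. If $g$ does not vanish on $I$, then $I$ extends beyond one end of $S_k$. In that case \eqref{eq-h} gives $|I\cap S_k|>|S_k|/2$, and so $|I\cap S_k|\ge r+1$. By Lemma~\ref{lem-poly}(c),
\[
\|P_Ig\|^2\le C\|P_Ig\|^2_{I\cap S_k}=C\|g-P_Ig\|^2_{I\cap S_k}\le CH(g,I).
\]
In all cases, therefore, $3c_0\|g\|_I^2\le H(g,I)\le\|g\|_I^2$ for a constant $c_0\in(0,1/3]$. Now
\[
F(I)=H(g,I)+2\langle g,\eps\rangle_I-2\langle g,P_I\eps\rangle_I-\|P_I\eps\|^2.
\]
The last two terms together are at most $c_0\|g\|_I^2+CZ(B_k)$ in absolute value. Apply Lemma~\ref{lem-noise}(d) to the intervals $[s,\eta_k)$ and, separately, to the intervals $[\eta_{k+1},e)$. This gives sub-exponential $M_k$ and $M_k'$, not depending on $I$, with $2|\langle g,\eps\rangle_I|\le c_0\|g\|_I^2+M_k+M_k'$. Both inequalities follow with $W_k=CZ(B_k)+M_k+M_k'$. This variable depends only on the noise in $B_k$, and $B_k$ ends before $B_{k+2}$ begins.
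\end{proof}

\section{Proofs of Theorem~\ref{thm-init} and Proposition~\ref{prop-scan}}\label{app-init}

We first match each true change point with an estimated one. We then rule out unmatched estimates, and finally bound the errors. We may assume that $\lambda$ exceeds any given constant depending on $r$ and $\gamma$, since otherwise the probability bound is trivial for large $C_\gamma$.

Consider the events
\[
\mathcal M_1=\Big\{\max_I\|P_I\eps\|^2\le C\lambda\Big\},\qquad
\mathcal M_2=\Big\{\sum_{k\in T}W_k\le C(|T|+\lambda)\mbox{ for all intervals }T\subset[0,K]\Big\}.
\]
Lemma~\ref{lem-noise}(c) gives $\PP(\mathcal M_1^c)\le e^{-\lambda}$. Separating even and odd indices by the Cauchy--Schwarz inequality gives $\E\exp(c\sum_{k\in T}W_k)\le2^{|T|}$. Markov's inequality and a union bound over at most $n^2\le e^\lambda$ intervals then give $\PP(\mathcal M_2^c)\le e^{-\lambda}$. We work on $\mathcal M_1\cap\mathcal M_2$, with an arbitrary minimiser $\hPi$.

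\subsection{An exchange inequality}

Suppose that $\hPi$ has no change point in $[\eta_k-h_k,\eta_k+h_k]$. Then $J_k^-\cup J_k^+$ lies in a single interval of $\hPi$. Cutting at the endpoints of $J_k^-$ and $J_k^+$ adds at most three intervals, and reduces the residual sum of squares by at least $Q(y;J_k^-,J_k^+)$. Optimality and Lemma~\ref{lem-Q} give $c\rho_k\le3\lambda+C\lambda$, which \eqref{eq-snr} excludes.

We may therefore choose change points $\tau_1<\cdots<\tau_K$ of $\hPi$ with $|\tau_k-\eta_k|\le h_k$. Call its other change points \emph{spurious}. Put $\tau_0=1$, $\tau_{K+1}=n+1$ and $I_k=[\tau_k,\tau_{k+1})$. Let $N_k$ be the number of spurious points in $I_k$, and let
\[
b_k=\|\theta-p_k\|^2_{I_k},\qquad F_k=\sum_{I\in\hPi,\ I\subset I_k}F(I).
\]
For integers $k\notin[0,K]$, set $N_k=b_k=F_k=W_k=0$ and $S_k=I_k=\emptyset$. We have
\begin{equation}\label{eq-Fk}
F_k\ge c_0b_k-W_k\ \mbox{ if }N_k=0,\qquad F_k\ge-CN_k\lambda\ \mbox{ if }N_k\ge1.
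\end{equation}
The first bound is Lemma~\ref{lem-W}. For the second, cutting also at $\eta_k$ and $\eta_{k+1}$ leaves at most $N_k+3$ pieces of $I_k$, to which \eqref{eq-refine} and $\mathcal M_1$ apply.

\begin{lemma}\label{lem-exchange}
For all integers $k_1<k_2$,
\[
\sum_{k=k_1}^{k_2}(F_k+\lambda N_k)\le2b_{k_1}+2b_{k_2}+W_{k_1}+W_{k_2}.
\]
\end{lemma}

\begin{proof}
For $k\in[k_1,k_2]\cap[0,K]$, let $S_k'=[\tau_k,\eta_{k+1})$ if $k=k_1$, let $S_k'=[\eta_k,\tau_{k+1})$ if $k=k_2$, and let $S_k'=S_k$ otherwise. These intervals partition $\bigcup_{k=k_1}^{k_2}I_k$. Substituting them for the intervals of $\hPi$ in that set lowers the cardinality by $\sum_{k=k_1}^{k_2}N_k$. By optimality, the left side of the claim is at most $\sum_kF(S_k')$. We have $F(S_k)\le0$. For $k\in\{k_1,k_2\}$, we have $\|\theta-p_k\|^2_{S_k'}\le b_k$, so Lemma~\ref{lem-W} gives $F(S_k')\le2b_k+W_k$.
\end{proof}

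\subsection{The number of change points}

In this subsection constants may depend on $\gamma$. Choose $s\in(0,1/2)$ and $\delta\in(0,1/4)$ such that
\begin{equation}\label{eq-sdelta}
s(1-4\delta)>1/(2+\gamma).
\end{equation}
Call an index $k$ \emph{quiet} if $N_k=0$ and $b_k+W_k\le\delta\lambda$. The indices $-1$ and $K+1$ are quiet.

Suppose that $N_j\ge1$ for some $j$, and let $k_1<j<k_2$ be the nearest quiet indices. Put $L=k_2-k_1-1$. Let $R$ be the set of spurious points in $[\tau_{k_1+1},\tau_{k_2})$, and let $N=|R|\ge1$. Since $F_k\ge-W_k$ at quiet indices, Lemma~\ref{lem-exchange} gives
\begin{equation}\label{eq-block}
\sum_{k_1<k<k_2}F_k\le4\delta\lambda-\lambda N\le-(1-4\delta)\lambda N.
\end{equation}

\noindent\textbf{The block is short.} No index strictly between $k_1$ and $k_2$ is quiet. By \eqref{eq-Fk}, each such index satisfies
\[
F_k\ge c_0\delta\lambda-2W_k-CN_k\lambda.
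\]
Summing, and using \eqref{eq-block} and $\mathcal M_2$, gives $c_0\delta\lambda L\le C(L+\lambda)+CN\lambda$. As $\lambda$ is large, it follows that $L\le C_1N$ for a constant $C_1$.

\medskip
\noindent\textbf{A short block cannot satisfy \eqref{eq-block}.} Cut $\bigcup_{k=k_1}^{k_2}S_k$ at the points of $R$ and at all the points $\eta_k$ and $\eta_k+h_k$. The resulting partition $\mathcal J$ is determined by $(R,k_1,k_2)$, and it has at most $2(L+2)+N\le CN$ intervals.

Since $\tau_k\le\eta_k+h_k<\tau_{k+1}$, each interval of $\mathcal J$ is split by at most one of the points $\tau_k$. After these splits, the pieces lying in $[\tau_{k_1+1},\tau_{k_2})$ refine both $\hPi$ and the true partition. Thus \eqref{eq-refine} and \eqref{eq-block} imply
\begin{equation}\label{eq-bad}
\sum_{J\in\mathcal J}X(J)\ge(1-4\delta)\lambda N.
\end{equation}

Consider all deterministic triples $(R,k_1,k_2)$ with $R\subset\bigcup_{k=k_1}^{k_2}S_k$, $|R|=N\ge1$ and $k_2-k_1-1\le C_1N$. Let $\mathcal M_3$ be the event that none of them satisfies \eqref{eq-bad}. For a given $N$, there are at most $n^N$ sets $R$. For each $R$ there are at most $(C_1N+2)^2$ pairs $(k_1,k_2)$, because $[k_1,k_2]$ must contain the index of the true segment containing $\min R$. For a fixed triple, the variables $X(J)$ are independent. Lemma~\ref{lem-split} and Markov's inequality give
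\[
\PP(\mathcal M_3^c)\le\sum_{N\ge1}n^N(C_1N+2)^2\{C\log(en)\}^{CN}e^{-s(1-4\delta)\lambda N}
\le\sum_{N\ge1}\big(C\lambda^Ce^{-c\lambda}\big)^N\le Ce^{-c\lambda/2}.
\]
The second inequality uses $\log(n)\le\lambda/(2+\gamma)$ and \eqref{eq-sdelta}.

On $\mathcal M_1\cap\mathcal M_2\cap\mathcal M_3$ there is therefore no spurious point. Hence $\hK=K$ and $\te_k=\tau_k$, which proves \eqref{eq-pilot}.

\subsection{The localisation errors}

On the same event all $N_k$ vanish, so \eqref{eq-Fk} and Lemma~\ref{lem-exchange} yield, for all integers $k_1<k_2$,
\[
c_0\sum_{k=k_1}^{k_2}b_k\le2(b_{k_1}+b_{k_2})+2\sum_{k=k_1}^{k_2}W_k.
\]
Fix $k$, and let $T_j=\sum_{|i-k|\le j}b_i$ and $V_j=\sum_{|i-k|\le j}W_i$. For $j\ge1$, the last display gives $c_0T_j\le2(T_j-T_{j-1})+2V_j$. Equivalently,
\[
T_{j-1}\le\vartheta T_j+V_j,\qquad\vartheta=1-c_0/2<1.
\]
The sequence $T_j$ is eventually constant, so iteration gives
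\[
b_k=T_0\le\sum_{j\ge1}\vartheta^{j-1}V_j\le C\sum_i\vartheta^{|i-k|}W_i.
\]
If $\tau_k\le\eta_k$ then $D_k(\tau_k)\le b_k$, and otherwise $D_k(\tau_k)\le b_{k-1}$. The first part of \eqref{eq-init} thus holds with $\xi_k=C\sum_i\vartheta^{|i-k|}W_i$, which is sub-exponential. If $h=|\tau_k-\eta_k|\ge r+1$, then Lemma~\ref{lem-poly}(a) gives $D_k(\tau_k)\ge c\beta_{k,l}^2h^{2l+1}$ for every $l$. This proves the second part, and Theorem~\ref{thm-init}. \qed

\begin{proof}[Proof of Proposition~\ref{prop-scan}]
Work on the event in Lemma~\ref{lem-noise}(c), and let $C_0$ be twice the constant there. Within a true segment $Q(y;\cdot)=Q(\eps;\cdot)$, so no true segment contains a significant interval. The chosen partition thus has at most $K$ change points. By Lemma~\ref{lem-Q} and $h_k+1\ge\Delta_k/20$, each $J_k^-\cup J_k^+$ is significant. Each of the $K$ disjoint windows $[\eta_k-h_k,\eta_k+h_k]$ must therefore contain one of these change points.
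\end{proof}

\section{Proof of Theorem~\ref{thm-final}}\label{app-final}

\subsection{The final estimators}

\noindent\textbf{The window.} Write $w=w_k$, $U=U_k$ and $\widetilde\Delta=\min\{\te_k-\te_{k-1},\te_{k+1}-\te_k\}$. By \eqref{eq-pilot} and \eqref{eq-h}, each $\te_{j+1}-\te_j$ is within $2r\vee(|S_j|/10)$ of $|S_j|$. Both maps $x\mapsto x\pm\{2r\vee(x/10)\}$ are increasing, so
\[
|\widetilde\Delta-\Delta_k|\le2r\vee(\Delta_k/10).
\]
If $w<4(r+1)$, then $\widetilde\Delta<16(r+1)$ and $\Delta_k<18(r+1)$. In this case $|\he_k-\eta_k|\le h_k=r$, as required.

Otherwise $r<w/4$ and $4w\le\widetilde\Delta\le4.75w$. These give $3.5w\le\Delta_k\le6w$ and $h_k\le0.3w$. It follows that $U\subset B=[\eta_k-\Delta_k,\eta_k+\Delta_k)$, that $t=\eta_k$ is allowed in \eqref{eq-second}, and that every allowed $t$ satisfies $|t-\eta_k|\le\Delta_k/2$.

\medskip
\noindent\textbf{The basic inequality.} Let $t=\he_k$, and let $v\in\mathcal V(t,\widehat m_k)$ be the fitted vector. Define polynomials $u_-$ and $u_+$ by writing $v=p_{k-1}+u_-$ on $\{i<t\}$ and $v=p_k+u_+$ on $\{i\ge t\}$. Let $u$ equal $u_-$ and $u_+$ on these two sets. On $U$ we then have $v-\theta=u+g$, where $g$ equals $d_k$ or $-d_k$ between $t$ and $\eta_k$, and vanishes elsewhere. In particular, $\|g\|_U^2=D_k(t)$.

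The vector $g$ vanishes on the first $w$ and the last $w$ points of $U$. Lemma~\ref{lem-poly}(c) therefore gives $\|u\|_U\le C\|v-\theta\|_U$, and hence also $\|g\|_U\le C\|v-\theta\|_U$. Thus, for a constant $c_1>0$,
\[
\|v-\theta\|_U^2\ge2c_1\{\|u\|_U^2+D_k(t)\}.
\]
Both parts of $U$ have at least $w\ge|B|/12$ points. By Lemma~\ref{lem-noise}(b) and (d),
\[
2|\langle u,\eps\rangle_U|\le c_1\|u\|_U^2+CZ(B),\qquad2|\langle g,\eps\rangle_U|\le c_1D_k(t)+M_-+M_+.
\]
Here $M_-$ and $M_+$ are the maxima in (d) for the vector $d_k$, over the subintervals of $B$ that end and start at $\eta_k$. Let $\xi_k'=CZ(B)+M_-+M_+$. This variable is sub-exponential and does not depend on the initial estimators or on $\zeta$. Expanding the square,
\[
\|y-v\|_U^2-\|\eps\|_U^2\ge c_1\{\|u\|_U^2+D_k(t)\}-\xi_k'.
\]
On $U$, the signal belongs to $\mathcal V(\eta_k,m_k)$. Comparing with this candidate in \eqref{eq-second}, we obtain
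\begin{equation}\label{eq-basic}
c_1\{\|u\|_U^2+D_k(t)\}\le\xi_k'+\zeta(\widehat m_k-m_k).
\end{equation}
The left side is nonnegative and $\xi_k'<\zeta$, so $\widehat m_k\ge m_k$.

The difference $d_k+u_+-u_-$ between the two pieces of $v$ has a zero of order at least $\widehat m_k$ at $t$. Therefore $d_k^{(j)}(t)=u_-^{(j)}(t)-u_+^{(j)}(t)$ for $j<\widehat m_k$. Apply Lemma~\ref{lem-poly}(a) to $u_-$ and $u_+$ at $t$, and then use \eqref{eq-basic}. This gives
\begin{equation}\label{eq-Lam}
\Lambda_k(t)\le D_k(t)+\sum_{j<\widehat m_k}\{d_k^{(j)}(t)\}^2\Delta_k^{2j+1}\le C\{\xi_k'+\zeta(\widehat m_k-m_k)\}\le C\zeta,
\end{equation}
which proves \eqref{eq-final}.

\medskip
\noindent\textbf{Replacing $\zeta$ by $\xi_k'$.} Write $m=m_k$, $A=A_{k,m}$ and $z=|t-\eta_k|/\Delta_k$, and assume $\rho_{k,m}\ge C'A^{r+1}\zeta$. We may suppose that $|t-\eta_k|\ge r+1$. By \eqref{eq-Lam}, it suffices to exclude $\widehat m_k>m$.

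In that case, \eqref{eq-Lam} and the identity $d_k^{(m)}(t)/m!=\sum_{j\ge m}\binom jm\beta_{k,j}(t-\eta_k)^{j-m}$ give
\[
\rho_{k,m}\le C\zeta+CAz^2\rho_{k,m}.
\]
Lemma~\ref{lem-poly}(a) and \eqref{eq-Lam} also give $\rho_{k,m}z^{2m+1}\le C\zeta$, so that $Az^2\le(C/C')^{2/(2m+1)}$. For $C'$ large enough, the right side of the last display is less than $\rho_{k,m}$, a contradiction.

\subsection{The bound on the modulus}

We drop the index $k$. Let $\Lambda(t)\le x$ and $r+1\le|t-\eta|\le\Delta/2$, and put $z=|t-\eta|/\Delta$. Lemma~\ref{lem-poly}(a) gives
\begin{equation}\label{eq-slow}
\rho_lz^{2l+1}\le Cx.
\end{equation}
This is the first bound in \eqref{eq-omega}. It implies the second when $l\ge2m$.

Now let $m\le l<2m$ and put $j_0=2m-1-l$, so that $0\le j_0<m$ and $\nu=\nu(l,m)=2(l-j_0)$. We claim that every $\psi(s)=\sum_{j=m}^la_js^j$ satisfies
\begin{equation}\label{eq-hermite}
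a_l^2\le C\sum_{j=j_0}^{m-1}\{\psi^{(j)}(1)\}^2.
\end{equation}
Suppose that the right side vanishes. Then $\psi^{(j_0)}$ has zeros of order $m-j_0=l-m+1$ at both $0$ and $1$. Its degree is at most $2(l-m)+1$, so it is zero, and hence so is $\psi$. The right side is thus a positive definite quadratic form in $(a_m,\ldots,a_l)$, and \eqref{eq-hermite} follows.

Let $\phi(s)=d\{\eta+s(t-\eta)\}=\sum_{j=m}^ra_js^j$. Then $\Delta a_j^2=\rho_jz^{2j}$, and $\Lambda(t)\le x$ implies $\Delta\{\phi^{(j)}(1)\}^2\le xz^{2j}$ for $j<m$. Applying \eqref{eq-hermite} to the terms of $\phi$ of degree at most $l$ gives, for a constant $C_2$,
\[
\rho_lz^{2l}\le Cxz^{2j_0}+C\sum_{j>l}\rho_jz^{2j}\le C_2xz^{2j_0}+C_2A_l\rho_lz^{2l+2}.
\]
If $C_2A_lz^2\le1/2$, then the last term can be absorbed, and $\rho_lz^\nu\le2C_2x$. Otherwise $z^{-2}<2C_2A_l$, and \eqref{eq-slow} gives $\rho_lz^\nu\le Cxz^{-(2l+1-\nu)}\le CA_l^lx$. In both cases the second bound in \eqref{eq-omega} holds. \qed

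\section{Proofs of Lemmas~\ref{lem-minimax}, \ref{lem-local} and~\ref{lem-pen}}\label{app-lower}

We use a standard form of Fano's argument.

\begin{lemma}\label{lem-test}
Let $\alpha\le1/4$ and $\PP_k=\mathcal N(\theta^{(k)},I_n)$, $k=0,\ldots,K$, with $\|\theta^{(k)}-\theta^{(0)}\|^2<\log(K/\alpha)/2$ for all $k$. For any disjoint events $\mathcal A_0,\ldots,\mathcal A_K$, there is a $k$ with $\PP_k(\mathcal A_k)<1-\alpha$.
\end{lemma}

\begin{proof}
Otherwise some $k\ge1$ has $\PP_0(\mathcal A_k)\le\alpha/K$ and $\PP_k(\mathcal A_k)\ge3/4$. By the data processing inequality,
\[
\tfrac12\|\theta^{(k)}-\theta^{(0)}\|^2=\mathrm{KL}(\PP_k,\PP_0)\ge\tfrac34\log(K/\alpha)-\log2\ge\tfrac14\log(K/\alpha),
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-minimax}]
Let $h$ be the integer part appearing in the statement and let $z=h/\Delta_*$, so that $z\le c$. We may assume $h\ge1$.

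We first construct monic polynomials $\phi_0$ and $\phi_1$ of degree $l$, such that $\phi_a$ has a zero of order at least $m$ at $a\in\{0,1\}$. If $l\ge2m$, take $\phi_0(s)=\phi_1(s)=s^{l-m}(s-1)^m$. If $l<2m$, put $j_0=2m-1-l$ and let $\phi_a$ be the monic multiple of
\[
\int_a^s(s-u)^{j_0}u^{l-m}(u-1)^{l-m}\,du.
\]
This has degree $j_0+2(l-m)+1=l$ and a zero of order $j_0+(l-m)+1=m$ at $a$. The two integrals differ by a polynomial of degree at most $j_0<l$. They therefore have the same leading coefficient, and $\phi_1-\phi_0$ has degree at most $j_0$.

Let $\beta>0$ satisfy $\beta^2\Delta_*^{2l+1}=4\rho_*$. For all $k\ge1$, let $\eta_k=n+1-2(K+1-k)\Delta_*$; this exceeds $n$ when $k>K$. Define
\[
\theta_i^{(0)}=\sum_{k=1}^K\beta h^l\phi_0\Big(\frac{i-\eta_k}{h}\Big)\one\{i\ge\eta_k\}.
\]
The polynomials $(s-2j)^l$, $j=1,\ldots,l+1$, form a basis of those of degree at most $l$. Hence there are coefficients $\mu_j$ such that
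\begin{equation}\label{eq-cancel}
\beta h^l(\phi_1-\phi_0)(s/h)=\sum_{j=1}^{l+1}\mu_j(s-2j\Delta_*)^l\quad\mbox{for all real }s.
\end{equation}
They vanish if $l\ge2m$. If $l<2m$, then the left side, as a polynomial in $s/\Delta_*$, has coefficients bounded by $C\beta\Delta_*^lz^{l-j_0}$. Thus $|\mu_j|\le C\beta z^{2(l-m)+1}$, which is at most $\beta/2$ for small $c$.

To obtain $\theta^{(k)}$, replace the $k$th summand of $\theta^{(0)}$ by
\[
\beta h^l\phi_1\Big(\frac{i-\eta_k}{h}\Big)\one\{i\ge\eta_k+h\}-\sum_{j=1}^{l+1}\mu_j(i-\eta_{k+j})^l\one\{i\ge\eta_{k+j}\}.
\]
This moves the $k$th change point by $h$ and leaves the others in place. Every change still has smoothness at least $m$, and its coefficient of order $l$ is at least $\beta/2$. Hence $\theta^{(0)},\ldots,\theta^{(K)}\in\mathcal Q$.

By \eqref{eq-cancel}, $\theta^{(k)}-\theta^{(0)}$ vanishes outside $[\eta_k,\eta_{k+l+1})$. On $[\eta_k,\eta_k+h)$ it is bounded by $C\beta h^l$. Elsewhere it is zero if $l\ge2m$, and it is bounded by $C\beta\Delta_*^lz^{2(l-m)+1}$ if $l<2m$. In both cases,
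\[
\|\theta^{(k)}-\theta^{(0)}\|^2\le C\rho_*z^{\nu(l,m)}<\log(K/\alpha)/2,
\]
for small $c$. Let $\mathcal A_k$ be the event that every $\bar\eta_j$ is at distance less than $h/2$ from the $j$th change point of $\theta^{(k)}$. These events are disjoint, and Lemma~\ref{lem-test} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-local}]
Let $x=c\log(1/\alpha)$ and let $t$ attain the maximum in $\omega_k(x)$. Put $q(s)=\sum_{j<m_k}d_k^{(j)}(t)(s-t)^j/j!$. Since $\Lambda_k(t)\le x$,
\begin{equation}\label{eq-q}
q(s)^2\le Cx/\Delta_k\quad\mbox{for all real $s$ with }|s-t|\le3\Delta_k.
\end{equation}
Define $\theta'$ by moving the $k$th change point to $t$ and adjusting the shorter adjacent segment. That is, replace $p_k$ by $p_k-q$ if $|S_k|=\Delta_k$, and replace $p_{k-1}$ by $p_{k-1}+q$ otherwise. Then (a) holds, and both adjacent segments still have length at least $2r+1$. The new difference $d_k-q$ has a zero of order at least $m_k$ at $t$.

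By \eqref{eq-q}, $\|\theta'-\theta\|^2\le2D_k(t)+Cx\le Cx$. For small $c$, Lemma~\ref{lem-test} with one alternative gives (c).

It remains to check the signal strengths. By equivalence of norms on polynomials,
\[
\rho_j\asymp\Delta_j\sup\{d_j(s)^2:s\in\mathbb R,\ |s-\eta_j|\le\Delta_j\}.
\]
For a fixed $d_j$, the right side changes by at most a constant factor when $\eta_j$ and $\Delta_j$ each change by at most $\Delta_j/2$, as they do here. If $d_j$ itself is altered, then it is altered by $\pm q$, and both $\Delta_j\le\Delta_k$ and $|\eta_j-\eta_k|\le\Delta_k$ hold. By \eqref{eq-q}, the new strengths satisfy $(\rho_j')^{1/2}\ge C^{-1}\rho_j^{1/2}-Cx^{1/2}$. As $x\le c\rho$, this proves (b) for small $c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-pen}]
Let $\eta=\lfloor n/2\rfloor+1$, $w=\lceil n^{1-\gamma/4}\rceil$ and $\theta_i=w^{-1/2}\one\{i\ge\eta\}$, so that $\rho\asymp n^{\gamma/4}$. By \eqref{eq-refine} and Lemma~\ref{lem-split}, every partition $\Pi$ into two intervals satisfies
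\[
\sum_{I\in\Pi}F(I)\ge-X([1,\eta))-X([\eta,n+1))=-O_{\PP}\{\log\log(n)\}.
\]
Let $t$ maximise $\eps_t^2$ over $B=[\eta,\eta+w)$. For Gaussian noise, $\eps_t^2=\{2-\gamma/2+o_{\PP}(1)\}\log(n)$. Consider the partition into $[1,t)$, $\{t\}$ and $[t+1,n+1)$. Fitting zero on the first interval gives $F([1,t))\le1+2Z(B)^{1/2}=O_{\PP}(1)$. Also $F(\{t\})=-\eps_t^2$ and $F([t+1,n+1))\le0$. The extra interval costs only $\lambda\le(2-\gamma)\log(n)$. With probability tending to one, this partition therefore has a smaller criterion than every partition with one change point.
\end{proof}

\end{document}
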